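\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\norm}[1]{{\left\Vert #1 \right\Vert}}
\newcommand{\set}[1]{{\left\lbrace #1 \right\rbrace}}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Liouville-Type Theorems from Decay on Two Planes]{Liouville-Type Theorems for the Stationary Navier--Stokes Equations from Decay on Two Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

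\begin{abstract}
We consider smooth solutions of the stationary Navier--Stokes equations in $\R^3$ that vanish at infinity.
We prove that a solution with finite Dirichlet integral is trivial if its pressure is $O(|x|^{-3/2})$ on two perpendicular planes, or only on a sparse sequence of parallel lines in these planes.
Nothing further is assumed in the rest of the space.
The same conclusion holds if the velocity belongs to $L^4$ in an arbitrarily thin conical neighborhood of the planes.
With nine planes, the Dirichlet integral need not be assumed finite.
The proofs test the momentum equation with vector fields for which the sign of the head pressure carries a bound from the planes to the whole space.
\\
\\
\noindent{\bf AMS Subject Classification Number:} 35Q30, 35B53, 76D03
\\
\noindent{\bf Keywords:} Navier--Stokes equations, Liouville-type theorem, head pressure, momentum flux
\end{abstract}

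\maketitle

\section{Introduction}
\label{S1}

Let $\bu$ and $\pi$ be a smooth velocity and a smooth pressure that solve the stationary Navier--Stokes system
\begin{align}
\label{E11}
\begin{split}
-\Delta \bu + (\bu \cdot \na) \bu + \na \pi &= 0, \\
\na \cdot \bu &= 0
\end{split}
\end{align}
in $\R^3$ and satisfy
\begin{equation}
\label{E12}
\bu(x) \to 0, \qquad \pi(x) \to 0 \qquad \text{as } |x| \to \infty.
\end{equation}
The Liouville problem asks whether $\na \bu \in L^2(\R^3)$ forces $\bu = 0$.
When $\na \bu \in L^2(\R^3)$, the pressure has a limit at infinity \cite[Theorem X.5.1]{Galdi}, so the second condition in \eqref{E12} only fixes an additive constant.
The problem is open.
We show here that it suffices to control the solution on a set of measure zero.
We write $x' = (x_1,x_2)$, $B(\rho) = \set{|x| < \rho}$, and $A(\rho_1,\rho_2) = B(\rho_2) \setminus B(\rho_1)$.

The basic sufficient condition is $\bu \in L^{9/2}(\R^3)$, due to Galdi \cite{Galdi}.
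It corresponds to the decay rate $|x|^{-2/3}$.
Seregin and Wang \cite{SW} and Tsai \cite{Tsai} replaced it by bounds on large annuli, and Cho et al. \cite{CNY} reached the condition
\begin{equation}
\label{E13}
\liminf_{\rho \to \infty} \frac{\norm{\bu}_{L^p(A(\rho,2\rho))}}{\rho^{\frac{2}{p}-\frac{1}{3}}} < \infty
\quad \text{for some } \frac32 < p < 3.
\end{equation}
Cho and Yang \cite{CY} then admitted an extra factor $g(\rho)^{\frac3p-1}$ in the denominator, with an upper limit in place of the lower one.
Their function $g$ is non-decreasing, is $o(\rho^{1/3})$, and satisfies the divergence condition in Assumption \ref{A1} below.

All these conditions restrict the solution in every direction.
Their proofs estimate the flux of energy through a large sphere, and this flux may cross the sphere anywhere.
In this paper we use the balance of momentum to remove this restriction.
Our first hypothesis concerns only the union of two perpendicular planes,
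\[
\Sigma = \set{x \in \R^3 : x_1 x_2 = 0}.
\]
As in \cite{CY}, we allow a slowly growing factor.

\begin{assumption}
\label{A1}
The function $g : [1,\infty) \to [1,\infty)$ is measurable and
\[
\int_1^\infty \frac{d\rho}{\rho \, g(\rho)} = \infty.
\]
\end{assumption}

The following is the main result of the paper.

\begin{theorem}
\label{T1}
Let $g$ be as in Assumption \ref{A1}, and let $(\bu,\pi)$ be a smooth solution of \eqref{E11}, \eqref{E12} with $\na \bu \in L^2(\R^3)$.
If
\begin{equation}
\label{E14}
\limsup_{\rho \to \infty} \Big( \frac{\rho}{g(\rho)} \Big)^{\frac12} \int_\Sigma \frac{|\pi(x)|}{\rho + |x'|} \, dS < \infty,
\end{equation}
then $\bu = 0$.
In particular, $\bu = 0$ if
\begin{equation}
\label{E15}
\pi(x) = O\big( |x|^{-\frac32} (\log |x|)^{\frac12} \big) \quad \text{as } |x| \to \infty, \ x \in \Sigma.
\end{equation}
\end{theorem}

A one-dimensional subset of $\Sigma$ is already enough.
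For $j = 1, 2, \dots$, the set $L_j = \set{x \in \Sigma : |x'| = j^2}$ consists of four lines parallel to the $x_3$-axis.

\begin{corollary}
\label{C1}
Let $(\bu,\pi)$ be a smooth solution of \eqref{E11}, \eqref{E12} with $\na \bu \in L^2(\R^3)$.
If
\begin{equation}
\label{E16}
\sup_{j \ge 1} \ j \int_{L_j} |\pi| \, dx_3 < \infty,
\end{equation}
then $\bu = 0$.
In particular, $\bu = 0$ if $\pi(x) = O(|x|^{-3/2})$ on $\bigcup_j L_j$.
\end{corollary}

The next theorem involves only the velocity.
By a \emph{right wedge} we mean the image of the open set $\set{x_1 > 0, \ x_2 > 0}$ under a rotation about the origin.
By a \emph{closed cone} we mean a relatively closed subset of $\R^3 \setminus \set{0}$ that is invariant under positive dilations.

\begin{theorem}
\label{T2}
Let $K_1, \dots, K_N$ be pairwise disjoint closed cones, each contained in some right wedge, and let $G = \R^3 \setminus (K_1 \cup \dots \cup K_N)$.
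Let $(\bu,\pi)$ be a smooth solution of \eqref{E11}, \eqref{E12} with $\na \bu \in L^2(\R^3)$.
If
\begin{equation}
\label{E17}
\limsup_{\rho \to \infty} \frac{\norm{\bu}_{L^2(G \cap A(\rho,2\rho))}}{\rho^{\frac34}} < \infty,
\end{equation}
then $\bu = 0$.
In particular, $\bu = 0$ if $\bu \in L^4(G)$.
\end{theorem}

With more planes, the finiteness of the Dirichlet integral can be dropped.
Let $\Sigma_*$ be the union of the nine planes $x_i = 0$ and $x_i = \pm x_j$, $i \ne j$.
These are the mirror planes of a cube.

\begin{theorem}
\label{T3}
Let $(\bu,\pi)$ be a smooth solution of \eqref{E11}, \eqref{E12}.
If $\pi(x) = O(|x|^{-3/2})$ as $|x| \to \infty$, $x \in \Sigma_*$, then $\bu = 0$.
\end{theorem}

\begin{remark}
In Theorem \ref{T2} one may take $G = \set{\min(|x_1|,|x_2|) < \varepsilon |x|} \cup \set{0}$ for any small $\varepsilon > 0$.
This set fills an arbitrarily small fraction of each annulus.
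For comparison, the power of $\rho$ in \eqref{E13} is $2/3$ when $p = 2$, and the norm there is taken over the whole annulus.
Since \eqref{E11} is invariant under rigid motions, $\Sigma$ may be replaced by any pair of perpendicular planes.
\end{remark}

\begin{remark}
These results are conditional and do not settle the Liouville problem.
For every solution of \eqref{E11}, \eqref{E12} with finite Dirichlet integral, Lemma \ref{L2} below shows, after a translation, that the integrals of $|\pi|$ over all lines are uniformly bounded.
What remains unproved is their decay in \eqref{E16}.
Our rate corresponds to $|x|^{-3/4}$ for the velocity.
Thus we need faster decay than Galdi does, on a much smaller set.
We do not know whether this rate is optimal or whether one plane suffices.
\end{remark}

Other criteria concern a potential of $\bu$ \cite{Seregin}, the vorticity \cite{KTW, Llerena, Wu}, the head pressure \cite{Chae20, KTW26}, or some components of $\bu$ \cite{LL}.
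They too are imposed in all directions.
The closest results known to us are those of Jiang et al. \cite{JSVZ}, which extend work of Chamorro and Vergara-Hermosilla.
They allow Lebesgue exponents above $9/2$ in regions such as $x_2^2 + x_3^2 \le x_1^\gamma$ with $\gamma < 2$, which fill a vanishing fraction of large balls.

The right angle in Theorem \ref{T1} has a simple formal explanation.
Let $Q = \pi + \frac12 |\bu|^2$ be the head pressure, which is non-positive.
Neglect the viscous stress and integrate the horizontal block of $\bu \otimes \bu + \pi I$ in $x_3$.
The result is a divergence-free symmetric tensor on $\R^2$ with trace $\int (2Q - u_3^2) \, dx_3 \le 0$.
Up to sign, its Airy stress function is therefore subharmonic, and the Dirichlet integral makes it $o(|x'|^2)$.
This is exactly the growth permitted by the Phragm\'en--Lindel\"of principle in a quadrant.
Our proof is a dual form of this argument, with an explicit test field that also handles the viscous terms.

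Several ingredients are known.
The maximum principle for $Q$ and the selection of good radii are used as in Gilbarg and Weinberger \cite{GW}.
Weighted identities for the pressure were combined with one-sided bounds on $Q$ or $\pi$ by Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR}, Seregin and \v{S}ver\'ak \cite{SS}, Chae \cite{Chae11}, and Liu and Luo \cite{LL}.
Korobkov et al. \cite{KPR} used the div-curl lemma and integrals of the pressure along lines for axially symmetric flows without swirl.
The treatment of $g$ follows \cite{CY}.
The new step is the passage from planes and cones to the whole space in Lemmas \ref{L6}, \ref{L7}, and \ref{L8}.

The paper is arranged as follows.
Section \ref{S2} contains the properties of the pressure that we need and the basic momentum identity.
In Section \ref{S3} we reduce the vanishing of $\bu$ to an $L^1$ bound on large balls.
This bound is obtained in Sections \ref{S4}, \ref{S5}, and \ref{S6} under the hypotheses of Theorems \ref{T1}, \ref{T2}, and \ref{T3}.

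\section{Preliminaries}
\label{S2}

From now on $(\bu,\pi)$ is a smooth solution of \eqref{E11}, \eqref{E12}.
We use the following conventions.
\begin{itemize}
\item
For matrices $F$ and $F'$ we put $F : F' = \sum_{i,j} F_{ij} F'_{ij}$.
\item
The relation $a \lesssim b$ means $a \le Cb$.
The constant may depend on the solution and on the cones $K_j$, but never on the radii $\rho$ and $R$.
\item
Integrals without a domain are taken over $\R^3$, and $\norm{\cdot}_q$ is the norm of $L^q(\R^3)$.
\item
We fix $\phi \in C_c^\infty(B(2))$ with $0 \le \phi \le 1$ and $\phi = 1$ on $B(1)$, and put $\phi_R(x) = \phi(x/R)$.
\item
We set
\[
Q = \pi + \frac12 |\bu|^2, \qquad E(\rho) = \int_{B(\rho)} |\na \bu|^2, \qquad M(r) = \max_{|x| = r} |\pi(x)|.
\]
\item
The inviscid and the full momentum flux are
\[
T_0 = \bu \otimes \bu + \pi I, \qquad T = T_0 - \na \bu - (\na \bu)^T.
\]
The tensor $T$ is symmetric, and $\dv T = 0$ by \eqref{E11}.
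\end{itemize}

The first lemma is classical.
We will often use it without comment.

\begin{lemma}
\label{L1}
We have $Q \le 0$.
Hence $\pi \le 0$, $|\pi| = |Q| + \frac12 |\bu|^2$, and $|T_0| \lesssim |\pi|$.
\end{lemma}

\begin{proof}
By \eqref{E11}, $-\Delta Q + \bu \cdot \na Q = -|\na \times \bu|^2 \le 0$.
Since $Q \to 0$ at infinity, the maximum principle on large balls gives $Q \le 0$.
\end{proof}

The next lemma rests on two published results.
First, the scalar product of a gradient in $L^2(\R^3)$ and a divergence-free field in $L^2(\R^3)$ belongs to the Hardy space $\mathcal{H}^1(\R^3)$, with norm at most a constant times the product of the two $L^2$ norms \cite{CLMS}.
Second, every $f \in \mathcal{H}^1(\R^3)$ can be written as $\sum_k \lambda_k a_k$ with $\sum_k |\lambda_k| \le C \norm{f}_{\mathcal{H}^1}$, where $a_k$ has mean zero, is supported in a ball with center $y_k$ and radius $r_k$, and satisfies $|a_k| \le r_k^{-3}$ \cite[Chapter III]{Stein}.

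\begin{lemma}
\label{L2}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item
For all $\rho > 0$,
\[
\int_\rho^{2\rho} M(r) \, dr \le C E(4\rho) + C \rho^{-2} \int_{B(4\rho)} |\pi|.
\]
\item
If $\na \bu \in L^2(\R^3)$, then for every plane $H$,
\[
\norm{\bu}_6^2 + \norm{\pi}_3 + \int_0^\infty M(r) \, dr + \int_H |\na \pi| \, dS \le C \norm{\na \bu}_2^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
All constants in this proof are absolute.
Let $\bv$ be a vector field with $\na \bv \in L^2(\R^3)$, and put
\[
f = \sum_{i,j} (\partial_i v_j \, \partial_j v_i - \partial_i v_i \, \partial_j v_j).
\]
Each summand is the scalar product of $\na v_j$ and the divergence-free field $(\partial_j v_i) \be_i - (\partial_i v_i) \be_j$.
Hence $f = \sum_k \lambda_k a_k$ as above, with $\sum_k |\lambda_k| \lesssim \norm{\na \bv}_2^2$.
By the size and the mean value of $a_k$, its Newtonian potential $q_k$ satisfies
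\begin{equation}
\label{E21}
|q_k(x)| \lesssim \frac{r_k}{(r_k + |x - y_k|)^2},
\qquad
|\na q_k(x)| \lesssim \frac{r_k}{(r_k + |x - y_k|)^3}.
\end{equation}
In particular, $\norm{q_k}_3 + \norm{\na q_k}_{3/2} \lesssim 1$.
Thus $q = \sum_k \lambda_k q_k$ solves $-\Delta q = f$, and for almost every $x$,
\[
|q(x)| \lesssim m(|x|), \qquad m(r) = \sum_k \frac{|\lambda_k| \, r_k}{(r_k + |r - |y_k||)^2}.
\]
Moreover,
\begin{equation}
\label{E22}
\norm{q}_3 + \int_0^\infty m(r) \, dr \lesssim \norm{\na \bv}_2^2.
\end{equation}

For (1), take $\bv = \eta \bu$, where $\eta \in C_c^\infty(B(4\rho))$, $0 \le \eta \le 1$, $\eta = 1$ on $B(3\rho)$, and $|\na \eta| \lesssim \rho^{-1}$.
By Lemma \ref{L1}, $\norm{\na \bv}_2^2$ is bounded by the right side of (1).
Since $-\Delta \pi = \sum_{i,j} \partial_i u_j \partial_j u_i$, the function $\pi - q$ is harmonic in $B(3\rho)$.
The mean value property gives, for almost every $x \in B(2\rho)$,
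\[
|\pi(x)| \lesssim m(|x|) + \rho^{-1} \norm{q}_3 + \rho^{-3} \int_{B(3\rho)} |\pi|.
\]
As $\pi$ is continuous, the same bound holds for $M(r)$ for almost every $r < 2\rho$.
We integrate it over $(\rho,2\rho)$ and use \eqref{E22}.

For (2), the bound on $\norm{\bu}_6$ is Sobolev's inequality.
Take $\bv = \bu$.
Then $\pi - q$ is harmonic in $\R^3$ and its averages over large balls tend to zero, so $\pi = q$.
Now \eqref{E22} gives the bounds on $\norm{\pi}_3$ and on $M$.
The second majorant in \eqref{E21} has a uniformly bounded integral over every plane.
This proves the last bound for almost every plane parallel to $H$.
It follows for $H$ by Fatou's lemma, since $\na \pi$ is continuous.
\end{proof}

Our test fields will jump across planes.
The last lemma of this section shows that a purely normal jump produces no normal derivative of $\bu$.

\begin{lemma}
\label{L3}
Let $\Gamma$ be a finite union of planes, with unit normal $\bn$.
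Let $\bX$ be a compactly supported vector field that is smooth up to the boundary in each component of $\R^3 \setminus \Gamma$.
Denote by $\bX^+$ its trace from the side into which $\bn$ points, and by $\bX^-$ the other trace.
If $\bX^- - \bX^+ = k \bn$ on $\Gamma$ for a scalar function $k$, then
\[
\int_{\R^3 \setminus \Gamma} T : \na \bX = \int_\Gamma k \, \big( \pi + (\bu \cdot \bn)^2 + 2 \dv_\Gamma \bu \big) \, dS.
\]
Here $\dv_\Gamma \bu$ is the divergence, within each plane, of the tangential part of $\bu$.
\end{lemma}

\begin{proof}
Since $\dv T = 0$, the divergence theorem in each component shows that the left side equals $\int_\Gamma (T\bn) \cdot (\bX^- - \bX^+) \, dS$.
We have $(T\bn) \cdot \bn = \pi + (\bu \cdot \bn)^2 - 2 \partial_{\bn} (\bu \cdot \bn)$, and $\partial_{\bn} (\bu \cdot \bn) = -\dv_\Gamma \bu$ because $\na \cdot \bu = 0$.
\end{proof}

\section{Energy estimates}
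\label{S3}

We estimate the energy flux through a sphere on which the pressure is uniformly small.
For $\rho > 0$, put
\[
e(\rho) = \int_{A(\rho,2\rho)} |\na \bu|^2 + \int_\rho^{2\rho} M(r) \, dr.
\]

\begin{lemma}
\label{L4}
For all $\rho > 0$,
\[
E(\rho) \lesssim e(\rho)^{\frac12} \Big( \rho^{-1} \norm{\bu}_{L^2(A(\rho,2\rho))} + \rho^{-\frac32} \norm{Q}_{L^1(A(\rho,2\rho))} \Big).
\]
\end{lemma}

\begin{proof}
We multiply \eqref{E11} by $\bu$ and integrate over $B(r)$ to get
\[
E(r) = \int_{\partial B(r)} ( \bu \cdot \partial_{\bn} \bu - Q \, \bu \cdot \bn ) \, dS.
\]
By Chebyshev's inequality, there is $r \in (\rho,2\rho)$ at which each of the four functions
\[
M(r), \qquad \int_{\partial B(r)} |\na \bu|^2 \, dS, \qquad \int_{\partial B(r)} |\bu|^2 \, dS, \qquad \int_{\partial B(r)} |Q| \, dS
\]
is at most five times its average over $(\rho,2\rho)$.
On $\partial B(r)$ we then have $|\bu|^2 \le 2M(r) \lesssim e(\rho)/\rho$.
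The lemma follows from $E(\rho) \le E(r)$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}
\label{L5}
Each of the following conditions implies $\bu = 0$.
\begin{enumerate}
\item
$\na \bu \in L^2(\R^3)$, and $\int_{B(\rho)} |Q| \lesssim \rho^{3/2} g(\rho)^{1/2}$ for all large $\rho$, where $g$ is as in Assumption \ref{A1}.
\item
$\int_{B(\rho)} |\pi| \lesssim \rho^{3/2}$ for all $\rho \ge 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1).
By Fubini's theorem and Lemma \ref{L2},
\begin{equation}
\label{E31}
\int_0^\infty e(\rho) \, \frac{d\rho}{\rho} = (\log 2) \Big( \norm{\na \bu}_2^2 + \int_0^\infty M(r) \, dr \Big) < \infty.
\end{equation}
Also $\rho^{-1} \norm{\bu}_{L^2(A(\rho,2\rho))} \lesssim \norm{\bu}_6$.
Since $g \ge 1$, Lemma \ref{L4} gives $E(\rho)^2 \lesssim e(\rho) g(2\rho)$ for large $\rho$.
If $\bu \ne 0$, then $E(\rho)$ has a positive lower bound for large $\rho$, and so $1/g(2\rho) \lesssim e(\rho)$.
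Together with \eqref{E31}, this contradicts Assumption \ref{A1}.

Assume (2), and put $F = E + 1$.
For $\rho \ge 1$, Lemma \ref{L2} gives $e(\rho) \lesssim F(4\rho)$, and the bracket in Lemma \ref{L4} is bounded by Lemma \ref{L1}.
Hence $F(\rho) \le C_0 F(4\rho)^{1/2}$ for some $C_0 \ge 1$ and all $\rho \ge 1$.
By iteration,
\[
F(\rho) \le C_0^2 \, F(4^n \rho)^{2^{-n}}, \qquad n = 1, 2, \dots.
\]
Since $\bu$ and $Q$ are bounded, the identity
\[
\int |\na \bu|^2 \phi_R = \frac12 \int |\bu|^2 \Delta \phi_R + \int Q \, \bu \cdot \na \phi_R
\]
shows that $F(R) \lesssim R^2$ for $R \ge 1$.
Letting $n \to \infty$, we find $F \le C_0^2$.
Thus (1) holds with $g = 1$.
\end{proof}

\section{Proof of Theorem \ref{T1}}
\label{S4}

Theorem \ref{T1} is a consequence of the following estimate.
Indeed, this estimate and \eqref{E14} give condition (1) of Lemma \ref{L5}.
Moreover, \eqref{E15} implies
\[
\int_\R |\pi(x',x_3)| \, dx_3 \lesssim (1 + |x'|)^{-\frac12} \big( \log (3 + |x'|) \big)^{\frac12} \quad \text{if } x_1 x_2 = 0,
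\]
and hence \eqref{E14} with $g(\rho) = \log(3 + \rho)$.

\begin{lemma}
\label{L6}
If $\na \bu \in L^2(\R^3)$, then for all $\rho \ge 1$,
\[
\rho^{-2} \int_{B(\rho)} \big( |Q| + u_3^2 \big) \lesssim \int_\Sigma \frac{|\pi|}{\rho + |x'|} \, dS + \rho^{-\frac12}.
\]
\end{lemma}

\begin{proof}
\noindent
\textbf{The test field.}
Put
\[
\ell = (\rho^3 + x_3^2)^{\frac13}, \qquad a = |x_1| + \ell, \qquad b = |x_2| + \ell, \qquad d = (a^2 + b^2)^{\frac12}.
\]
Then $\ell \ge \rho \ge 1$ and $|\ell'| = \frac23 |x_3| \ell^{-2} \le \ell^{-1/2}$.
By scaling,
\begin{equation}
\label{E41}
\int_{\R^2} d^{-s} \, dx' = C_s \, \ell^{2-s} \quad (s > 2),
\qquad
\int_\R \ell^{-s} \, dx_3 = C'_s \, \rho^{\frac32 - s} \quad (s > \tfrac32).
\end{equation}
Define
\begin{equation}
\label{E42}
\bX = -\frac{1}{d^2} \, ( b \sgn x_1, \ a \sgn x_2, \ 0 ),
\qquad
h = \frac{2ab}{d^4}.
\end{equation}
Away from $\Sigma$, differentiation gives
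\begin{equation}
\label{E43}
\partial_1 X_1 = \partial_2 X_2 = h,
\qquad
\partial_2 X_1 = -\partial_1 X_2 = \frac{b^2 - a^2}{d^4} \sgn (x_1 x_2).
\end{equation}
Thus $\bX$ is a conformal field in each quadrant of each horizontal plane.
By homogeneity in $(a,b)$,
\begin{equation}
\label{E44}
|\bX| = d^{-1}, \qquad h \le d^{-2}, \qquad |\partial_3 \bX| \lesssim \ell^{-\frac12} d^{-2}, \qquad |\partial_3 h| \lesssim \ell^{-\frac12} d^{-3}.
\end{equation}
The jump of $\bX$ across $\Sigma$ is normal.
In the notation of Lemma \ref{L3}, we have $k = 2b/d^2$ on $\set{x_1 = 0}$ and $k = 2a/d^2$ on $\set{x_2 = 0}$.

Since $\na \cdot \bu = 0$ and $Q \le 0$,
\[
T_{11} + T_{22} = u_1^2 + u_2^2 + 2\pi + 2 \partial_3 u_3 = -\big( 2|Q| + u_3^2 \big) + 2 \partial_3 u_3.
\]
Let $R \ge \rho$.
We apply Lemma \ref{L3} to $\phi_R \bX$ and use \eqref{E43} and the symmetry of $T$.
This gives
\begin{align}
\label{E45}
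\begin{split}
\int \phi_R h \, \big( 2|Q| + u_3^2 \big)
&= \int_\Sigma \phi_R k \, \big( |\pi| - (\bu \cdot \bn)^2 - 2 \dv_\Sigma \bu \big) \, dS
+ 2 \int \phi_R h \, \partial_3 u_3 \\
&\quad + \int \phi_R \, (T \be_3) \cdot \partial_3 \bX
+ \int (T \na \phi_R) \cdot \bX \\
&=: I + II + III + IV.
\end{split}
\end{align}

\noindent
\textbf{The term on the planes.}
By symmetry, it suffices to treat the plane $H = \set{x_1 = 0}$.
There $k = 2b/(\ell^2 + b^2)$ is Lipschitz, $0 < k \le 2/b$, and $b \ge \rho + |x'|$.
On the support of $\phi_R$ we have $b \lesssim R$.
Hence the tangential gradient of $\phi_R k$ is bounded by $C b^{-2}$.
We discard $-(\bu \cdot \bn)^2$ and integrate by parts in $H$.
Since $|\bu| b^{-2} \le |\bu|^2 b^{-1} + b^{-3}$, the contribution of $H$ to $I$ is at most a constant times
\[
\int_H \frac{|\pi|}{b} \, dS + \int_H \frac{dS}{b^3}
= \int_H \frac{|\pi|}{b} \, dS + \int_\R \ell^{-2} \, dx_3.
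\]
By \eqref{E41}, we conclude that
\[
I \lesssim \int_\Sigma \frac{|\pi|}{\rho + |x'|} \, dS + \rho^{-\frac12}.
\]

\noindent
\textbf{The terms with vertical derivatives.}
We integrate $II$ by parts in $x_3$.
By H\"older's inequality, \eqref{E44}, and \eqref{E41},
\begin{align*}
|II|
&\lesssim \norm{\bu}_6 \Big( \int \ell^{-\frac35} d^{-\frac{18}{5}} \Big)^{\frac56}
+ R^{-1} \norm{\bu}_6 \Big( \int_{B(2R)} d^{-\frac{12}{5}} \Big)^{\frac56} \\
&\lesssim \Big( \int_\R \ell^{-\frac{11}{5}} \, dx_3 \Big)^{\frac56} + R^{-\frac16}
\lesssim \rho^{-\frac{7}{12}} + R^{-\frac16}.
\end{align*}
The pressure does not appear in $III$, because $X_3 = 0$.
Young's inequality and $h d^4 = 2ab$ give
\begin{align*}
|(T \be_3) \cdot \partial_3 \bX|
&\le C \big( |u_3| |\bu| + |\na \bu| \big) \ell^{-\frac12} d^{-2} \\
&\le \frac12 h u_3^2 + C \frac{|\bu|^2}{\ell a b} + C |\na \bu| \, \ell^{-\frac12} d^{-2}.
\end{align*}
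Furthermore,
\[
\int (\ell a b)^{-\frac32} = 16 \int_\R \ell^{-\frac52} \, dx_3 \lesssim \rho^{-1},
\qquad
\int \ell^{-1} d^{-4} \lesssim \int_\R \ell^{-3} \, dx_3 \lesssim \rho^{-\frac32}.
\]
Therefore
\[
|III| \le \frac12 \int \phi_R h u_3^2 + C \rho^{-\frac23} \norm{\bu}_6^2 + C \rho^{-\frac34} \norm{\na \bu}_2.
\]

\noindent
\textbf{The term at infinity.}
Since $d \ge \max(1,|x'|)$,
\[
\int_{B(2R)} d^{-2} \le \int_{B(2R)} d^{-\frac32} \lesssim R^{\frac32}.
\]
Hence
\[
|IV| \lesssim R^{-1} \int_{A(R,2R)} \frac{|\pi| + |\na \bu|}{d}
\lesssim \norm{\pi}_{L^3(A(R,2R))} + R^{-\frac14} \norm{\na \bu}_2.
\]
This tends to zero as $R \to \infty$, because $\pi \in L^3(\R^3)$ by Lemma \ref{L2}.

We insert the four estimates in \eqref{E45} and absorb $\frac12 \int \phi_R h u_3^2$ on the left.
On $B(\rho)$ we have $\phi_R = 1$ and $\rho \le a, b \le 3\rho$, so that $h \gtrsim \rho^{-2}$ there.
The lemma follows by letting $R \to \infty$.
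\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The set $S_j = \set{x \in \Sigma : (j-1)^2 \le |x'| \le j^2}$ consists of four strips of width $2j-1$, each bounded on one side by a line of $L_j$.
The fundamental theorem of calculus across the strips and \eqref{E16} give
\[
\int_{S_j} |\pi| \, dS
\le 2j \int_{L_j} |\pi| \, dx_3 + 2j \int_{S_j} |\na \pi| \, dS
\lesssim 1 + j \int_{S_j} |\na \pi| \, dS.
\]
For $\rho \ge 1$ and $x \in S_j$, we have $\rho + |x'| \gtrsim \rho + j^2 \ge 2 j \rho^{1/2}$.
Thus, by Lemma \ref{L2},
\[
\int_\Sigma \frac{|\pi|}{\rho + |x'|} \, dS
\lesssim \sum_{j=1}^\infty \frac{1}{\rho + j^2} + \rho^{-\frac12} \int_\Sigma |\na \pi| \, dS
\lesssim \rho^{-\frac12}.
\]
This is \eqref{E14} with $g = 1$.
The last assertion follows from $\int_\R (j^4 + x_3^2)^{-3/4} \, dx_3 = C/j$.
\end{proof}

\section{Proof of Theorem \ref{T2}}
\label{S5}

For $\rho \ge 1$, put
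\[
w(x) = \frac{1}{|x| (\rho + |x|)}.
\]
Under \eqref{E17}, a dyadic decomposition gives
\[
\int_G w |\bu|^2 \lesssim \rho^{-1} + \sum_{n=0}^\infty \frac{2^{n/2}}{\rho + 2^n} \lesssim \rho^{-\frac12}.
\]
The next lemma therefore yields condition (1) of Lemma \ref{L5} with $g = 1$, and so $\bu = 0$.
By H\"older's inequality, $\bu \in L^4(G)$ implies \eqref{E17}.

\begin{lemma}
\label{L7}
Let $G$ be as in Theorem \ref{T2}.
If $\na \bu \in L^2(\R^3)$, then for all $\rho \ge 1$,
\[
\rho^{-2} \int_{B(\rho)} |Q| \lesssim \int_G w |\bu|^2 + \rho^{-\frac12}.
\]
\end{lemma}

\begin{proof}
We choose smooth functions $\chi_0, \dots, \chi_N$ from the unit sphere to $[0,1]$ and extend them to be homogeneous of degree zero.
The functions $\chi_1, \dots, \chi_N$ have pairwise disjoint supports.
For $j \ge 1$, the function $\chi_j$ equals one near $K_j$ and is supported in a right wedge containing $K_j$.
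The points of the sphere that are interior to none of the sets $\set{\chi_j = 1}$, $j \ge 1$, form a compact subset of $G$.
We take $\chi_0$ equal to one on this subset and supported in $G$.
Then $\chi_0 = 1$ on the support of $\na \chi_j$ for $j \ge 1$, and at every point at least one of $\chi_0, \dots, \chi_N$ equals one.

For $j \ge 1$, use coordinates in which the $j$th wedge is $\set{x_1 > 0, \ x_2 > 0}$.
Let $\bX_j$ and $h_j$ be given by \eqref{E42} with $\ell$ replaced by the constant $\rho$.
Then $\partial_3 \bX_j = 0$, and \eqref{E43} gives
\[
T_0 : \na \bX_j = -h_j \big( 2|Q| + u_3^2 \big) \le -h_j |Q|
\]
in the wedge.
On the support of $\chi_j$, both $a$ and $b$ are comparable to $\rho + |x|$.
Hence $h_j \gtrsim (\rho + |x|)^{-2}$ there, and
\[
|\bX_j| |\na \chi_j| \lesssim \chi_0 w, \qquad |\na (\chi_j \bX_j)| \lesssim w.
\]

The cutoffs produce pressure terms, which our hypothesis does not control.
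We give them a sign by adding a multiple of the radial field $\bZ = \chi_0 w \, x$.
This field is supported in $G$ and satisfies $|\na \bZ| \lesssim w$ and
\[
\dv \bZ = \chi_0 \Big( 2w - \frac{1}{(\rho + |x|)^2} \Big) \ge \chi_0 w.
\]
We can thus choose $\Lambda > 0$, independent of $\rho$, such that
\[
\sum_{j=1}^N \bX_j \cdot \na \chi_j + \Lambda \dv \bZ \ge \chi_0 w.
\]
Let $\bY = \sum_{j=1}^N \chi_j \bX_j + \Lambda \bZ$ and $W = \chi_0 w + \sum_{j=1}^N \chi_j h_j$.
Since $\pi \le -|Q|$, we obtain
\[
T_0 : \na \bY \le -W |Q| + C \, \mathbf{1}_G \, w |\bu|^2.
\]

We have $|\bY| \lesssim (\rho + |x|)^{-1}$ and $|\na \bY| \lesssim w$, so $\bY \in W^{1,1}_{\mathrm{loc}}(\R^3)$.
Hence $\int T : \na (\phi_R \bY) = 0$, and for $R \ge \rho$,
\[
\int \phi_R W |Q|
\lesssim \int_G w |\bu|^2 + \norm{w}_2 \norm{\na \bu}_2 + R^{-2} \int_{A(R,2R)} \big( |\pi| + |\na \bu| \big).
\]
Here $\norm{w}_2 = C \rho^{-1/2}$.
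The last term is bounded by a constant times $\norm{\pi}_{L^3(A(R,2R))} + R^{-1/2} \norm{\na \bu}_2$, which tends to zero as $R \to \infty$.
Since $W \gtrsim \rho^{-2}$ on $B(\rho)$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{T3}}
\label{S6}

By Lemma \ref{L5}, it is enough to prove the following bound.
We no longer know that $\pi \in L^3(\R^3)$, so the test field has to decay like $|x|^{-2}$.
This is why we use narrower cones.

\begin{lemma}
\label{L8}
Under the hypotheses of Theorem \ref{T3}, $\int_{B(\rho)} |\pi| \lesssim \rho^{3/2}$ for all $\rho \ge 1$.
\end{lemma}

\begin{proof}
\noindent
\textbf{The test field.}
The set $\R^3 \setminus \Sigma_*$ has $48$ components.
They are the images of
\[
K = \set{x_1 > x_2 > x_3 > 0}
\]
under the $48$ signed permutations of the coordinates.
The closure of $K$ is the convex cone generated by the unit vectors $(1,0,0)$, $(1,1,0)/\sqrt2$, and $(1,1,1)/\sqrt3$.
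Each of them has scalar product one with $\xi = (1, \sqrt2 - 1, \sqrt3 - \sqrt2)$, and
\[
|\xi|^2 - 1 = 8 - 2\sqrt2 - 2\sqrt6 < \frac{3}{10}.
\]
Put $\be = \xi/|\xi|$ and write $x = z\be + y$ with $y \perp \be$.
By convexity of circular cones, $z > 0$ and $|y|^2 \le \frac{3}{10} z^2$ in $K$.

Let $s = \rho + z$ and $\sigma = \rho + |x|$.
These two quantities are comparable in $K$.
Define in $K$
\[
\bX = \frac{y}{s^3} + \Big( \frac{3|y|^2}{2 s^4} - \frac{19}{20 s^2} \Big) \be.
\]
The mixed entries of $\na \bX$ are $-3 s^{-4} y$ and $3 s^{-4} y$, and they cancel in the symmetric part.
This part equals
\[
s^{-3} \big( I - \be \otimes \be + \lambda \, \be \otimes \be \big),
\qquad
\lambda = \frac{19}{10} - \frac{6|y|^2}{s^2} \in \Big[ \frac{1}{10}, \frac{19}{10} \Big].
\]
Using $\pi \le 0$ and $|\bu|^2 \le 2|\pi|$, we find
\begin{equation}
\label{E61}
-T_0 : \na \bX
\ge s^{-3} \big( 2 + \lambda - 2 \max(1,\lambda) \big) |\pi|
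\ge \frac{|\pi|}{10 s^3}
\ge \frac{|\pi|}{10 \sigma^3}.
\end{equation}
We extend $\bX$ by setting $\bX(\gamma x) = \gamma \bX(x)$ for every signed permutation $\gamma$.
The final bound in \eqref{E61} then holds in every component, because it uses only the eigenvalues of the symmetric gradient.
Two components with a common face are exchanged by the reflection in that face.
Hence the jump of $\bX$ across $\Sigma_*$ is normal, and we write it as $k\bn$.
For $R \ge \rho$, we have in each component
\begin{equation}
\label{E62}
|\na^n (\phi_R \bX)| \lesssim \sigma^{-2-n}, \qquad n = 0, 1, 2.
\end{equation}

\noindent
\textbf{The estimate.}
Lemma \ref{L3} and \eqref{E61} give
\begin{align*}
\frac{1}{10} \int \phi_R \frac{|\pi|}{\sigma^3}
&\le \int (T_0 \na \phi_R) \cdot \bX
- \int_{\R^3 \setminus \Sigma_*} \big( \na \bu + (\na \bu)^T \big) : \na (\phi_R \bX) \\
&\quad - \int_{\Sigma_*} \phi_R k \, \big( \pi + (\bu \cdot \bn)^2 + 2 \dv_{\Sigma_*} \bu \big) \, dS.
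\end{align*}
The first term on the right is bounded by $C R^{-3} \int_{A(R,2R)} |\pi|$, which tends to zero by \eqref{E12}.
In the second term we integrate by parts in each component.
In the third we integrate $\dv_{\Sigma_*} \bu$ by parts on each face.
The faces are plane sectors, and we denote by $\mathcal{E} \subset \Sigma_*$ the finite union of their boundary rays.
Using \eqref{E62} and letting $R \to \infty$, we obtain
\begin{equation}
\label{E63}
J := \int \frac{|\pi|}{\sigma^3}
\lesssim \int \frac{|\bu|}{\sigma^4}
+ \int_{\Sigma_*} \Big( \frac{|\pi|}{\sigma^2} + \frac{|\bu|}{\sigma^3} \Big) \, dS
+ \int_{\mathcal{E}} \frac{|\bu|}{\sigma^2} \, dl,
\end{equation}
where $dl$ denotes arc length.

On $\Sigma_*$ we have $|\pi| \lesssim |x|^{-3/2}$, and hence $|\bu| \lesssim |x|^{-3/4}$ by Lemma \ref{L1}.
The last two terms in \eqref{E63} are therefore bounded by a constant times
\[
\int_0^\infty \Big( \frac{r^{-1/2}}{(\rho + r)^2} + \frac{r^{1/4}}{(\rho + r)^3} + \frac{r^{-3/4}}{(\rho + r)^2} \Big) \, dr \lesssim \rho^{-\frac32}.
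\]
The first term is finite because $\bu$ is bounded, so $J < \infty$.
By the Cauchy--Schwarz inequality,
\[
\int \frac{|\bu|}{\sigma^4} \le (2J)^{\frac12} \Big( \int \sigma^{-5} \Big)^{\frac12} \lesssim \rho^{-1} J^{\frac12}.
\]
Thus $J \lesssim \rho^{-1} J^{1/2} + \rho^{-3/2}$, which implies $J \lesssim \rho^{-3/2}$.
Since $\sigma \le 2\rho$ on $B(\rho)$, the lemma follows.
\end{proof}

\end{document}
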